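# Positivity Bounds for Skewed Parton Distributions in the Central Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** The overlap of light-cone wave functions bounds skewed parton distributions by ordinary ones, but only in the outer (DGLAP) regions. We extend this link to the central (ERBL) region, where the hadron emits a quark-antiquark pair. For an arbitrary Fock state expansion, the squared skewed distribution, integrated over skewedness and momentum transfer with an explicit Pauli weight, cannot exceed $2N_c\mu^2$ times the quark or the antiquark distribution. Here $\mu$ measures the spread in transverse momentum. The constant is optimal and the scale $\mu$ cannot be removed. A second bound, in terms of impact parameter densities, holds uniformly in the momentum transfer. It follows that sea quark distributions restrict the D-term, and that elastic form factors give lower limits on the sea.

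## 1 Introduction

Skewed, or generalised, parton distributions (GPDs) connect inclusive parton densities with form factors and exclusive amplitudes. Diehl, Feldmann, Jakob and Kroll [1] wrote them as overlaps of light-cone wave functions (LCWFs) in the outer region $\zeta<x<1$, where a parton leaves the hadron and returns to it. This overlap is a scalar product, so the GPD obeys the positivity bound of [2] in terms of ordinary parton distributions. The central region $0<x<\zeta$ was left open in [1], and with it the form factor sum rule at $\zeta\neq0$. An overlap formula for this region was later found [3]. It connects Fock states that differ by two partons and has not led to a bound.

The positivity bounds have since been extended to include spin [4] and impact parameter dependence [5]. Their most general form is due to Pobylitsa [6]. All of them are confined to the outer regions. In [6] the momentum fractions are kept positive so that the vacuum term of the field correlator drops out, and the derivation from currents [7] has the same restriction. The central region is therefore usually regarded as free of positivity constraints. In particular, an arbitrary D-term [8] may be added without violating any known bound [9]. It remains undetermined when the outer region is continued by Lorentz covariance [10].

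In this paper we show that positivity does restrict the central region. The amplitude for pair emission is the amplitude to find the initial hadron in a state made of the final hadron, a quark and an antiquark. Such states are part of what the quark and antiquark distributions count, so Bessel's inequality should apply. The states are however not orthonormal, because the final hadron contains partons identical to those of the pair. We control the resulting exchange term by a moment of a parton distribution. Our main results are the inequalities (15), (16) and (19), together with a converse showing that the first two cannot be improved.

Our starting point is the norm inequality of [6], with the vacuum term retained. The underlying idea has analogues elsewhere. In many-body theory the one-particle density matrix bounds the pairing amplitude [11], and unitarity bounds form factors by inclusive correlators [12]. Within the pion cloud model, Thomas [13] used sea quark data to limit the pion-nucleon vertex. We are not aware of an earlier bound on GPDs in the central region.

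Sect. 2 fixes the kinematics and assumptions. In Sect. 3 we derive the basic inequality, and in Sect. 4 we apply it to GPDs. Sect. 5 contains the converse. Consequences for form factors and the D-term follow in Sect. 6, and two examples in Sect. 7. We summarise in Sect. 8.

## 2 Kinematics

### 2.1 Skewed distributions

We write light-cone three-momenta as $k=(k^+,\mathbf k)$. The incoming and outgoing hadrons, of mass $m$, have $p=(1,\mathbf 0)$ and $p'=(1-\zeta,\boldsymbol\Delta)$, so that

$$
t=t_0-\frac{\boldsymbol\Delta^2}{1-\zeta},\qquad t_0=-\frac{\zeta^2m^2}{1-\zeta},\qquad \int d^2\boldsymbol\Delta=\pi(1-\zeta)\int_{-\infty}^{t_0}dt . \tag{1}
$$

The last relation holds for integrands independent of the azimuth. Unless stated otherwise, integrals over $t$ run over this range. For a given quark flavour we define

$$
M_{\lambda'\lambda}(x,\zeta,\boldsymbol\Delta)=\frac12\int\frac{dz^-}{2\pi}\,e^{ixp^+z^-}\langle p',\lambda'|\bar\psi(0)\gamma^+\psi(z^-)|p,\lambda\rangle , \tag{2}
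$$

and $\widetilde M$ with $\gamma^+\gamma_5$ in place of $\gamma^+$. We abbreviate $|M|^2=\sum_{\lambda'}|M_{\lambda'\lambda}|^2$. In terms of the usual GPDs at $\bar x=(x-\zeta/2)/(1-\zeta/2)$ and $\xi=\zeta/(2-\zeta)$, one has for the nucleon [14]

$$
\begin{aligned}
|M|^2&=(1-\xi^2)H^2-2\xi^2HE-\Big(\xi^2+\frac t{4m^2}\Big)E^2,\\
|\widetilde M|^2&=(1-\xi^2)\widetilde H^2-2\xi^2\widetilde H\widetilde E-\xi^2\frac t{4m^2}\widetilde E^2 .
\end{aligned}\tag{3}
$$

For a spinless hadron $M=H$ and $\widetilde M=0$.

### 2.2 Fock states

As in [1, 3] we use light-cone quantisation in the gauge $A^+=0$, with a trivial vacuum and no zero modes. Hadrons are colour singlets. Their states transform in the standard way under the kinematical boosts, rotations about the 3-axis and light-cone parity. The LCWFs are otherwise arbitrary, and the Fock expansion is not truncated.

Let $a_\sigma(k)$ annihilate a quark with helicity and colour $\sigma=(s,c)$. Let $\bar a_\sigma(l)$ annihilate an antiquark of opposite helicity and conjugate colour. The anticommutators are normalised to $\delta^3(k-k')$. The states $|p,\lambda)=(16\pi^3p^+)^{-1/2}|p,\lambda\rangle$ are likewise normalised to $\delta^3(p-p')$.

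Any Fock vector of total momentum $r$ can be written as $|r;v)$, where $v$ collects its wave functions in boost invariant relative variables. The vectors $v$ form a Hilbert space $\mathcal S$ independent of $r$, with

$$(r';v'|r;v)=\delta^3(r'-r)\,\langle v',v\rangle .$$

Removing a quark of momentum $k=(x,\mathbf k)$ defines a vector $\Psi^\lambda_\sigma\in\mathcal S$:

$$
a_\sigma(k)|p,\lambda)=|p-k;\Psi^\lambda_\sigma(x,\mathbf k)),\qquad f(x,\mathbf k)=\sum_\sigma\|\Psi^\lambda_\sigma(x,\mathbf k)\|^2 . \tag{4}
$$

Here $f$ is the unpolarised transverse momentum dependent distribution, and $q(x)=\int d^2\mathbf k\,f$. The antiquark distributions $\bar f$ and $\bar q$ are defined in the same way.

In this notation the overlap formula of [1, 3] for $\zeta<x<1$ reads

$$
M_{\lambda'\lambda}=\sum_\sigma\int d^2\mathbf k\,\big\langle\Psi^{\lambda'}_\sigma\big(x',\mathbf k+(1-x')\boldsymbol\Delta\big),\Psi^\lambda_\sigma(x,\mathbf k)\big\rangle,\qquad x'=\frac{x-\zeta}{1-\zeta}. \tag{5}
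$$

It implies the known bound [2, 4]

$$
|M|^2\le q(x)\,q(x') . \tag{6}
$$

For $0<x<\zeta$ the mode expansion [3] turns the operator in (2) into $(16\pi^3)^{-1}\sum_\sigma\int d^2\mathbf k\,d^3l\;\bar a_\sigma(l)a_\sigma(k)$, with spinor phases absorbed into $\bar a_\sigma$. We write

$$
(p',\lambda'|\bar a_\sigma(l)a_\sigma(k)|p,\lambda)=\delta^3(p-k-l-p')\,\mathcal A^s_{\lambda'\lambda}(x,\mathbf k;\zeta,\boldsymbol\Delta). \tag{7}
$$

Since the hadrons are singlets, neither $\mathcal A^s$ nor $\|\Psi^\lambda_\sigma\|$ depends on the colour $c$. Hence

$$
M=N_c\sqrt{1-\zeta}\int d^2\mathbf k\,(\mathcal A^++\mathcal A^-),\qquad
\widetilde M=N_c\sqrt{1-\zeta}\int d^2\mathbf k\,(\mathcal A^+-\mathcal A^-). \tag{8}
$$

## 3 The theory of pair emission

### 3.1 Hadron-antiquark states

Fix $\sigma$. From a test function $g_{\lambda'}(y,\boldsymbol\kappa)$ with $0<y<1$ we build a state of the final hadron and one additional antiquark,

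$$
|r;Tg)=\sqrt{r^+}\,\sum_{\lambda'}\int dy\,d^2\boldsymbol\kappa\;g_{\lambda'}(y,\boldsymbol\kappa)\,\bar a^\dagger_\sigma(l)\,|r-l,\lambda'),\qquad l=(yr^+,\,y\mathbf r+\boldsymbol\kappa). \tag{9}
$$

The variables $y$ and $\boldsymbol\kappa$ are boost invariant. Therefore $Tg\in\mathcal S$ does not depend on $r$.

Now take $r=p-k$ and form the scalar product of (9) with the state (4). Comparison with (7) gives the adjoint of $T$:

$$
\big(T^\dagger\Psi^\lambda_\sigma(x,\mathbf k)\big)_{\lambda'}(y,\boldsymbol\kappa)=\sqrt{1-x}\;\mathcal A^s_{\lambda'\lambda}(x,\mathbf k;\zeta,\boldsymbol\Delta), \tag{10}
$$

where

$$y=\frac{\zeta-x}{1-x},\qquad \boldsymbol\kappa=-\boldsymbol\Delta-(1-y)\mathbf k .$$

The central region is thus a linear image of the same vector $\Psi$ whose overlap gives the outer region. It remains to bound the map $T$.

### 3.2 The exchange term

We evaluate the norm of (9) at $r=(1,\mathbf 0)$, where $l=(y,\boldsymbol\kappa)$. Define $e(l,l')\in\mathcal S$ by

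$$
\bar a_\sigma(l')\sum_{\lambda'}g_{\lambda'}(l)\,|r-l,\lambda')=|r-l-l';e(l,l')) ,
$$

with $e=0$ for $y+y'>1$. The relation $\bar a(l')\bar a^\dagger(l)=\delta^3(l-l')-\bar a^\dagger(l)\bar a(l')$ gives

$$
\|Tg\|^2=\sum_{\lambda'}\int d^3l\,|g_{\lambda'}(l)|^2-\int d^3l\,d^3l'\,\langle e(l',l),e(l,l')\rangle . \tag{11}
$$

The first term is the vacuum term mentioned in the introduction. The second is the exchange term, which can have either sign. For any $\alpha\ge0$,

$$
|\langle e(l',l),e(l,l')\rangle|\le\frac12\Big(\frac{y'}{y}\Big)^{\alpha}\|e(l,l')\|^2+\frac12\Big(\frac{y}{y'}\Big)^{\alpha}\|e(l',l)\|^2 .
$$

The two terms on the right have equal integrals over $l$ and $l'$.

At fixed $l$, the quantity $\|e(l,l')\|^2$ is the momentum density of antiquarks of type $\sigma$ in a hadron with plus-momentum $1-y$ and spin state $g_{\lambda'}(l)$. Each colour carries the fraction $1/N_c$ of the antiquark distribution. Adding the other antiquark helicity can only increase the density. The helicity sum, integrated over transverse momentum, does not depend on the hadron spin. Therefore

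$$
\int d^3l'\,y'^{\,\alpha}\|e(l,l')\|^2\le\nu_\alpha(1-y)^\alpha\sum_{\lambda'}|g_{\lambda'}(l)|^2,\qquad
\nu_\alpha=\frac1{N_c}\int_0^1dx\,x^\alpha\,\bar q(x).
$$

Inserting this into (11) we obtain

$$
\|Tg\|^2\le\sum_{\lambda'}\int dy\,d^2\boldsymbol\kappa\,\frac{|g_{\lambda'}|^2}{w},\qquad
\frac1w=1+\nu_\alpha\Big(\frac{1-y}{y}\Big)^{\alpha}=1+\nu_\alpha\Big(\frac{1-\zeta}{\zeta-x}\Big)^{\alpha}. \tag{12}
$$

Any $\alpha$ with finite $\nu_\alpha$ may be used. If the number of antiquarks is finite, $\alpha=0$ gives a constant weight $w$. For $\alpha=1$ the momentum sum rule gives $\nu_1\le1/N_c$ for every hadron, however singular its sea is at small $x$.

### 3.3 The basic inequality

Eq. (12) states that the operator $T\sqrt w$ has norm at most one. The same then holds for its adjoint $\sqrt w\,T^\dagger$, so that

$$
\sum_{\lambda'}\int dy\,d^2\boldsymbol\kappa\;w\,\big|(T^\dagger v)_{\lambda'}\big|^2\le\|v\|^2\qquad\text{for all }v\in\mathcal S. \tag{13}
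$$

We set $v=\Psi^\lambda_\sigma(x,\mathbf k)$ and use (10) with $d\zeta=(1-x)\,dy$. Summing over the two quark helicities at fixed colour, we find

$$
\sum_{s,\lambda'}\int_x^1d\zeta\int d^2\boldsymbol\Delta\;w\,\big|\mathcal A^s_{\lambda'\lambda}(x,\mathbf k;\zeta,\boldsymbol\Delta)\big|^2\le\frac{f(x,\mathbf k)}{N_c}. \tag{14}
$$

This bounds the unintegrated distribution in the central region at each parton momentum.

## 4 Bounds on skewed parton distributions

### 4.1 Momentum space

From (8) we have

$$
|M|^2+|\widetilde M|^2=2N_c^2(1-\zeta)\sum_{s,\lambda'}\Big|\int d^2\mathbf k\,\mathcal A^s_{\lambda'\lambda}\Big|^2 .
$$

The left-hand side of (14) is the squared norm of $\mathcal A$ at fixed $\mathbf k$, with a weight that does not depend on $\mathbf k$. By Minkowski's inequality, the norm of $\int d^2\mathbf k\,\mathcal A$ is at most $\int d^2\mathbf k\,\sqrt{f/N_c}$. With (1) this yields our main result,

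$$
\boxed{\;\int_x^1d\zeta\;w\int dt\;\Big(|M|^2+|\widetilde M|^2\Big)(x,\zeta,t)\;\le\;2N_c\,\mu^2(x)\,q(x)\;} \tag{15}
$$

where

$$
\mu^2(x)=\frac1{\pi q(x)}\Big[\int d^2\mathbf k\,\sqrt{f(x,\mathbf k)}\Big]^2 .
$$

The two partons of the pair enter (7) symmetrically. Removing the antiquark first therefore gives

$$
\boxed{\;\int_x^1d\zeta\;\bar w\int dt\;\Big(|M|^2+|\widetilde M|^2\Big)(\zeta-x,\zeta,t)\;\le\;2N_c\,\bar\mu^2(x)\,\bar q(x)\;} \tag{16}
$$

Here $x$ is the momentum fraction of the antiquark, $\bar\mu$ is formed from $\bar f$, and $\bar w$ is the weight (12) with $\bar\nu_\alpha=N_c^{-1}\int dx\,x^\alpha q(x)$. For a valence flavour this is typically the stronger inequality. The whole central region, including its valence part, is controlled by the sea.

The scale $\mu$ is a transverse momentum width:

- For a Gaussian, $\mu^2=4\langle\mathbf k^2\rangle$.
- If $f$ vanishes for $|\mathbf k|>\Lambda$, then $\mu\le\Lambda$.
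- In general $\mu^2\le\pi\langle\mathbf k^4\rangle^{1/2}$. This follows from the Cauchy-Schwarz inequality with the weight $1+\mathbf k^4/\langle\mathbf k^4\rangle$.

### 4.2 Impact parameter space

The vector $v$ in (13) is arbitrary, and we can use this freedom to remove the integration over $t$. We write

$$
\Psi^\lambda_\sigma(x,\mathbf k)=\int\frac{d^2\mathbf b}{2\pi(1-x)}\,e^{-i\mathbf k\cdot\mathbf b/(1-x)}\,\hat\Psi^\lambda_\sigma(x,\mathbf b).
$$

By (5) at $\zeta=0$, the sum $\sum_\sigma\|\hat\Psi^\lambda_\sigma\|^2$ is the impact parameter density $q(x,\mathbf b)$, the Fourier transform of $H(x,0,t)$ [5]. At fixed colour define

$$
R^2(\mathbf b,y)=\sum_{s,\lambda'}\int d^2\boldsymbol\kappa\,\big|(T^\dagger\hat\Psi^\lambda_\sigma(x,\mathbf b))_{\lambda'}(y,\boldsymbol\kappa)\big|^2 .
$$

Then (13) gives

$$
\int_0^1dy\;w\,R^2(\mathbf b,y)\le\frac{q(x,\mathbf b)}{N_c}. \tag{17}
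$$

Let $M_\Lambda$ and $\widetilde M_\Lambda$ denote (8) with the integral restricted to $|\mathbf k|<\Lambda$. We insert the Fourier representation into (10) and apply the Cauchy-Schwarz inequality to the $\mathbf k$-integral at fixed $\mathbf b$. One factor is the area $\pi\Lambda^2$. In the other we change variables from $\mathbf k$ to $\boldsymbol\kappa=-\boldsymbol\Delta-(1-y)\mathbf k$. This gives $R^2/(1-y)^2$ for every $\boldsymbol\Delta$. Using $(1-x)(1-y)=1-\zeta$ we find

$$
|M_\Lambda|^2+|\widetilde M_\Lambda|^2\le\frac{2\pi N_c^2\Lambda^2}{(1-x)(1-\zeta)}\Big[\int\frac{d^2\mathbf b}{2\pi}\,R(\mathbf b,y)\Big]^2 . \tag{18}
$$

We multiply by $(1-\zeta)w$, integrate over $\zeta$, and use Minkowski's inequality together with (17). The result is

$$
\boxed{\;\int_x^1d\zeta\,(1-\zeta)\,w\;\sup_{t\le t_0}\Big(|M_\Lambda|^2+|\widetilde M_\Lambda|^2\Big)\le\frac{N_c\Lambda^2}{2\pi}\Big[\int d^2\mathbf b\,\sqrt{q(x,\mathbf b)}\Big]^2\;} \tag{19}
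$$

with an analogous inequality for antiquarks. For a Gaussian profile the right-hand side is $2N_c\Lambda^2\langle\mathbf b^2\rangle\,q(x)$.

### 4.3 Other distributions, and the status in QCD

The test function in (9) may also carry the helicity and flavour of the antiquark, and $\lambda'$ may run over any orthonormal set of colour singlet states. In any such state the partons of one colour carry at most $1/N_c$ of the plus-momentum. The proof therefore goes through with $\alpha=1$ and $\nu_1=1/N_c$. The squared amplitudes for quark helicity flip and for transitions to other hadrons can then be added to the left-hand side of (14).

For gluons the exchange term in (11) changes sign. This is immaterial, since we used only its modulus. In the normalisation $H^g(x,0,0)=xg(x)$, the field strengths supply an extra factor $\sqrt{\xi^2-\bar x^2}$ in (8). Thus (15) holds with $N_c\to N_c^2-1$, with $q,\bar q\to g$, and with the integrand divided by $\xi^2-\bar x^2$.

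For soft wave functions, such as those of [1], $\mu(x)$ is finite as it stands. In QCD the perturbative tail of $f$ makes it diverge, and a cutoff is needed. Multiplying $\Psi$ by $\theta(\Lambda-|\mathbf k|)$ leaves our argument unchanged. Hence (15) and (16) hold for distributions defined with this cutoff on both sides, with $\mu\le\Lambda$.

These distributions can be identified with $\overline{\rm MS}$ distributions only at leading order and for $-t\ll\Lambda^2$. Since the integrands are positive, the range of $t$ may be restricted accordingly. The outer bounds are subject to the same proviso [7, 15]. Unlike them, our bounds weaken like $\Lambda^2$, so they are most useful at a low scale.

## 5 Saturation of the bound

We now ask how many partons are needed to produce a prescribed central region. Let $M^0_{\lambda'\lambda}(x,\zeta,\boldsymbol\Delta)$ be given for $0<x<\zeta<1$ by an arbitrary pair of functions $H$, $E$. Choose any function $\mu(x)>0$ and set

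$$
q_0(x)=\frac1{2N_c\mu^2(x)}\int_x^1d\zeta\int dt\,|M^0|^2,\qquad P_0=\int_0^1dx\,q_0(x).
$$

Suppose that $P_0\le1/4$, and let $P\le1/2$ be the solution of $P(1-P)=P_0$. Take normalised hadron states $|p,\lambda)_0$ that contain no partons of the flavour considered, and define

$$
|p,\lambda)=\sqrt{1-P}\;|p,\lambda)_0+\sum_{\sigma,\lambda'}\int d^3k\,d^3l\;\Phi_{\lambda'\lambda}\;a^\dagger_\sigma(k)\,\bar a^\dagger_\sigma(l)\,|p-k-l,\lambda')_0 , \tag{20}
$$

$$
\Phi_{\lambda'\lambda}=\frac{M^0_{\lambda'\lambda}(x,\zeta,\boldsymbol\Delta)}{2N_c\sqrt{(1-P)(1-\zeta)}}\;\frac{\theta(\mu(x)-|\mathbf k|)}{\pi\mu^2(x)} .
$$

Here $\zeta=x+l^+$ and $\boldsymbol\Delta=-\mathbf k-\mathbf l$. States with other momenta are obtained by boosts.

Only the first term of the outgoing state contributes to (7), so that $\mathcal A^\pm=\sqrt{1-P}\,\Phi$. By (8) we have $M=M^0$ and $\widetilde M=0$. The density

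$$f=2N_c\sum_{\lambda'}\int d^3l\,|\Phi_{\lambda'\lambda}|^2$$

is constant on the disc $|\mathbf k|<\mu(x)$, so its width is indeed $\mu(x)$. Its integral is

$$
q(x)=\frac{q_0(x)}{1-P}. \tag{21}
$$

The second term in (20) thus has squared norm $P_0/(1-P)=P$, and the states are normalised. The two helicity states are orthogonal by conservation of $J^3$.

For these states $\nu_0=P/N_c$. With $\alpha=0$, the ratio of the left-hand to the right-hand side of (15) is

$$
\frac{1-P}{1+P/N_c}
$$

at every $x$ with $q_0(x)>0$. Three conclusions follow, and they hold for (16) by symmetry.

1. Scaling $M^0$ down sends this ratio to one. The constant $2N_c$ is therefore optimal, whatever the shape of the GPD.
2. Keeping $M^0$ fixed and increasing $\mu$ sends $q$ to zero. The Fock space structure alone therefore allows no bound in terms of collinear densities only. This explains why (6) has no direct analogue in the central region.
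3. The function $M^0$ need only be square integrable. The momentum densities therefore give no pointwise bound on it.

The states (20) satisfy the assumptions of Sect. 2.2. We do not claim that they are eigenstates of a Lorentz invariant Hamiltonian, and dynamics may impose further restrictions.

## 6 Form factors

### 6.1 Sum rules at nonzero skewedness

We now add Lorentz invariance, which fixes the moments

$$
J_j(\zeta,t)=\int_{-1+\zeta}^1dx\,(x-\zeta/2)^j\,M
$$

in terms of form factors [14]. For a spinless hadron

$$J_0=(1-\zeta/2)\,F(t),\qquad J_1=(1-\zeta/2)^2\,\big[A(t)+\xi^2D(t)\big],$$

where $F$ is the vector form factor and $A$, $D$ are the gravitational form factors of the given flavour. For the nucleon, $|J_0|^2$ follows from (3) with $(H,E)\to(1-\zeta/2)(F_1,F_2)$. Similarly $|J_1|^2$ follows with $(H,E)\to(1-\zeta/2)^2(A+\xi^2D,\,B-\xi^2D)$.

In this section we take $\bar\mu(x)$ to be finite without a cutoff. With a cutoff, the contribution of pairs beyond it would enter as an additional term, which we do not control.

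By (6), the two outer regions contribute to $|J_j|$ at most

$$
U_j(\zeta)=\int_\zeta^1dx\,(x-\zeta/2)^j\Big[\sqrt{q(x)q(x')}+\sqrt{\bar q(x)\bar q(x')}\Big].
$$

Any excess must come from the central region. Writing $[G]_+=\max(G,0)$, the Cauchy-Schwarz inequality gives for $0\le\alpha<1$

$$
\big[\,|J_j|-U_j\,\big]_+^2\le W_j(\zeta)\int_0^\zeta dx\,x^\alpha\,\bar w\,|M(\zeta-x,\zeta,t)|^2,\qquad
W_j(\zeta)=\int_0^\zeta dx\,\frac{(x-\zeta/2)^{2j}}{x^\alpha\,\bar w}.
$$

We divide by $W_j$, integrate over $\zeta$ and $t$, and use (16):

$$
\int_0^1\frac{d\zeta}{W_j(\zeta)}\int dt\,\big[\,|J_j(\zeta,t)|-U_j(\zeta)\,\big]_+^2\le2N_c\int_0^1dx\,x^\alpha\,\bar\mu^2(x)\,\bar q(x). \tag{22}
$$

This relation contains only form factors and forward distributions. For $\alpha=0$ one has $W_0=(1+\bar\nu_0)\zeta$ and $W_1=(1+\bar\nu_0)\zeta^3/12$. If the number of sea quarks diverges at small $x$ one can take $\alpha=1/2$, for which $W_0=2\sqrt\zeta+\pi\bar\nu_{1/2}\sqrt{1-\zeta}$.

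### 6.2 A lower limit on the sea

Consider $u$-quarks in the $\pi^+$, for which $F=F_\pi$ by isospin symmetry. Let $n=\int dx\,\bar u(x)$, so that $\int dx\,u(x)=1+n$. The Cauchy-Schwarz inequality gives $U_0\le(1+2n)\sqrt{1-\zeta}$. With $\alpha=0$, Eq. (22) becomes

$$
\int_0^1\frac{d\zeta}{\zeta}\int dt\,\Big[\Big(1-\frac\zeta2\Big)F_\pi(t)-(1+2n)\sqrt{1-\zeta}\,\Big]_+^2\le2\,(N_c+1+n)\,\bar\mu^2\,n , \tag{23}
$$

where $\bar\mu^2$ is averaged over the antiquarks.

The left-hand side decreases with $n$, and the right-hand side increases. At $n=0$ the left-hand side is positive as soon as $F_\pi(t)>(1-t/4m_\pi^2)^{-1/2}$ for some $t<0$. This is the case near $t=0$ if

$$\langle r^2\rangle<\frac{3}{4m_\pi^2}\approx1.5\ {\rm fm}^2 .$$

The measured value is $0.43\ {\rm fm}^2$ [16]. It is well known that pair terms are needed for frame independence [17]. Eq. (23) turns this into a strictly positive lower limit on the number of sea quarks at given $\bar\mu$, without any input on the shape of the parton distributions.

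Knowledge of that shape improves the limit. As an illustration take $F_\pi=(1-t/0.54\,{\rm GeV}^2)^{-1}$ and $u(x)=3(1-x)^2$. Neglecting the sea in $U_0$ gives $U_0=(1-\zeta)^2$. We keep only the window $0.5<\zeta<0.85$, $0.10<-t/{\rm GeV}^2<0.54$, and use $\int G^2/\zeta\ge(\int G)^2/\int\zeta$. Then (22) gives

$$8\bar\mu^2n\gtrsim\frac{0.0477^2}{0.104}\ {\rm GeV}^2\approx0.02\ {\rm GeV}^2 .$$

For $\bar\mu=1$ GeV this means $n\gtrsim3\times10^{-3}$, which is a modest limit.

### 6.3 The D-term

A contribution $H=-E=D$ has $|M|^2=(1-t/4m^2)D^2$ by (3). The triangle inequality therefore gives for the nucleon

$$
|J_1|\ge\frac{\zeta^2}{4}\sqrt{1-\frac{t}{4m^2}}\;|D(t)|-|J_1|_{D=0}.
$$

Inserted in (22), this is an upper bound on the form factor $D(t)$ in the mean square sense. It involves only $A$, $B$ and forward distributions.

We can also bound the ambiguity left by the covariant extension [10]. Suppose that two sets of nucleon states have the same GPDs in the outer regions, and antiquark widths not exceeding $\bar\mu(x)$. Let their central regions differ by a D-term $\delta D(\bar x/\xi,t)$. Both sets obey (16) with the same $\bar q$ and $\bar w$, so the triangle inequality gives

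$$
\int_x^1d\zeta\;\bar w\int dt\,\Big(1-\frac t{4m^2}\Big)\Big[\delta D\Big(1-\frac{2x}\zeta,t\Big)\Big]^2\le8N_c\,\bar\mu^2(x)\,\bar q(x). \tag{24}
$$

For a spinless hadron the factor $1-t/4m^2$ is absent. Once the transverse width of the sea is fixed, the D-term can no longer be chosen freely.

## 7 Two examples

### 7.1 Gaussian wave functions

In the model of [1] the sea comes from a five-parton state with probability $P_5=0.1$ and transverse size parameter $a_5=0.75\ {\rm GeV}^{-1}$. The antiquark density is proportional to $\exp[-2a_5^2\mathbf k^2/(x(1-x))]$, so that $\bar\mu^2=2x(1-x)/a_5^2$. With the distribution $\bar q(x)$ given there, (16) reads

$$
\int_x^1d\zeta\;\bar w\int dt\,\big(|M|^2+|\widetilde M|^2\big)\le\frac{3168}{29}\,\frac{P_5}{a_5^2}\,x^2(1-x)^8\Big[1+\frac32(1-x)+\frac23(1-x)^2\Big]. \tag{25}
$$

This holds for every nucleon state with this antiquark density, whatever its spin and colour couplings and its other Fock components. The region that could not be evaluated in [1] is thus bounded in closed form by the parameters fitted there.

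### 7.2 The pion pole

We apply (16) to the transition $p\to n$ with emission of a $u\bar d$ pair, as allowed by Sect. 4.3. Assume that $\widetilde M$ is dominated in some range of small $-t$ by the pion pole [18],

$$
\widetilde E=\frac{\phi(x/\zeta)}{2\xi}\,\frac{4m^2g_A}{m_\pi^2-t},
$$

where the pion distribution amplitude $\phi$ has unit integral. Restricting the integral to that range, we obtain

$$
\bar d(x)\ge\frac{m^2g_A^2}{2N_c\bar\mu^2}\int_x^1d\zeta\;\bar w\,\phi^2(x/\zeta)\int dt\,\frac{-t}{(m_\pi^2-t)^2}. \tag{26}
$$

The Sullivan formula [19] for the pion cloud contribution to $\bar d$ has the same form. It contains $m^2g_A^2\,q_\pi(x/\zeta)/(8\pi^2f_\pi^2)$ in place of $m^2g_A^2\,\bar w\,\phi^2/(2N_c\bar\mu^2)$, with $f_\pi\approx92$ MeV.

Our bound therefore reproduces that formula with the pion's parton distribution replaced by $4\pi^2f_\pi^2\,\bar w\,\phi^2/(N_c\bar\mu^2)$. For the asymptotic $\phi$ and $\bar w\approx1$, this function integrates to about $0.13\ {\rm GeV}^2/\bar\mu^2$, compared with one valence antiquark. At $\bar\mu\approx1$ GeV a single physical channel thus comes within an order of magnitude of the pion cloud contribution.

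## 8 Summary

We have extended the positivity link between ordinary and skewed parton distributions to the central region. The pair emission amplitude is a linear image of the same wave function whose overlap describes the outer region. The norm of this map is controlled by a single moment of a parton distribution.

This leads to the bounds (15) and (16), valid for any number of Fock states, and to the bound (19), which is uniform in $t$. An explicit construction shows that the constant in the first two is optimal and that a transverse momentum scale must appear. Together with Lorentz invariance, the bounds give lower limits on the sea from elastic form factors and upper limits on the D-term from parton distributions.

Our results hold within the light-cone Fock expansion, for soft wave functions or with a transverse momentum cutoff. They constrain mean squares, and so do not limit the GPD at $x=\zeta$ or the deeply virtual Compton amplitude. They can be imposed directly on models and fits at a low scale, in the region where positivity has so far given no restriction.
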